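# Products of partial normal subgroups, without quotients

Claude

*Autonomous unpublished manuscript*

## Introduction

In a group, the product of two normal subgroups is normal for a trivial reason. In a locality, where only certain words can be multiplied, that reason is not available. An element $g=xy$ may occur in a word whose product is defined, while the word obtained by writing $x,y$ in place of $g$ has no product. The difficulty disappears if $x$ and $y$ can be chosen so that everything which $g$ conjugates from the Sylow subgroup $S$ into $S$ is also conjugated into $S$ by $x$.

Chermak and Gonzalez [CG] develop the theory of discrete localities up to the following result, their Theorem 7.7. If $\mathcal M$ and $\mathcal N$ are partial normal subgroups of a discrete locality, then so is $\mathcal{MN}=\mathcal{NM}$, one has $S\cap\mathcal{MN}=(S\cap\mathcal M)(S\cap\mathcal N)$, and every element of $\mathcal{MN}$ has a factorization of the kind just described. This paper gives a short proof from the axioms (Theorem 3.4). The version for arbitrary families, [CG, 7.8], follows as Theorem 3.5.

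Localities go back to Chermak [Ch1]. For finite localities he proved the product theorem when each factor normalizes the intersection of the other with $S$ [Ch2, 5.1]. Henke [He1] removed that hypothesis by passing to the quotient by $\mathcal M\cap\mathcal N$, and [CG] follows her. This route requires the theory of $\uparrow$-maximal elements, Stellmacher's splitting lemma, maximal cosets, quotient localities and the correspondence theorem. After these come a minimal counterexample argument for the special case and a lifting argument for the general one.

None of those steps is needed here. The point is that if $g=xy$, and both $a$ and $a^g$ lie in $S$, then
$$a^x=(a^g)^{y^{-1}}\in S\mathcal M\cap S\mathcal N,$$
provided that the conjugates make sense. The $p'$-elements of $S\mathcal M\cap S\mathcal N$ lie in $\mathcal M\cap\mathcal N$. A Sylow argument therefore moves $a^x$ into $S$ by an element $z\in\mathcal M\cap\mathcal N$, and $(xz)(z^{-1}y)$ is a better factorization of $g$. Only finite $p$-subgroups ever have to be moved, so the Sylow theorem [CG, 3.8] for infinite $p$-subgroups is also avoided.

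Section 1 contains the definitions and the standard rules of calculation, with proofs. Section 2 contains the Sylow argument, and section 3 derives the product theorem from it. Section 4 is not part of that proof. It shows that the same Sylow argument also yields the splitting lemma and quotient localities, the other principal results of [CG].

Several ingredients have antecedents. The lemmas of section 1 come from [Ch2] and [CG], and the key step in 1.3(b) is Stellmacher's. That $S\mathcal N$ is a partial subgroup is part of [CG, 5.1], and Lemma 3.3 is contained in [CG, 4.1 and 4.2]. Correcting an element by means of Sylow's theorem in $S\mathcal N$ occurs in [He1] and in the proof of [CG, 5.3]. Passing from $(x,y)$ to $(xz,z^{-1}y)$ is the last step in the proof of [CG, 7.3]. The use of $O^p$ in 2.2 is akin to Henke's Alperin-type theorem for partial normal subgroups [He2, 6.2]. What is added here is to work in $S\mathcal M\cap S\mathcal N$ from the start, through Proposition 2.2 and Lemma 2.3.

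Conjugation is written on the right, and $P<Q$ means that $P$ is a proper subgroup of $Q$. The only outside results used are Sylow's theorem for finite groups and the growth of normalizers in finite $p$-groups.

## Section 1: Partial groups and localities

Write $\mathbf W(X)$ for the set of words in a set $X$, and $u\circ v$ for concatenation.

**Definition 1.1.** A *partial group* is a non-empty set $\mathcal L$ with a set $\mathbf D\subseteq\mathbf W(\mathcal L)$, a product $\Pi:\mathbf D\to\mathcal L$, and an involution $g\mapsto g^{-1}$, subject to the axioms below. Here $(g_1,\dots,g_n)^{-1}=(g_n^{-1},\dots,g_1^{-1})$, and $\mathbf 1$ is the product of the empty word.

- (P1) Each one-letter word $(g)$ is in $\mathbf D$ and has product $g$. If $u\circ v\in\mathbf D$ then $u,v\in\mathbf D$.
- (P2) If $u\circ v\circ w\in\mathbf D$, then the *contraction* $u\circ(\Pi(v))\circ w$ is in $\mathbf D$ and has the same product.
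- (P3) If $w\in\mathbf D$, then $w^{-1}\circ w$ is in $\mathbf D$ and has product $\mathbf 1$.

We write $xy=\Pi(x,y)$ and $x^g=\Pi(g^{-1},x,g)$ when these are defined. The notation $X^g$ presupposes that $x^g$ is defined for all $x\in X$. By $XY$ we mean the set of those products $xy$, with $x\in X$ and $y\in Y$, which are defined.

If $u\circ v\in\mathbf D$, the axioms show that $u^{-1}\circ u\circ v$ and $u\circ v\circ v^{-1}$ are in $\mathbf D$, with products $\Pi(v)$ and $\Pi(u)$. So cancellation is valid, and $\Pi(w^{-1})=\Pi(w)^{-1}$. It also follows that $(x^g)^{g^{-1}}=x$ and $(x^{-1})^g=(x^g)^{-1}$ whenever $x^g$ is defined.

A *partial subgroup* is a non-empty subset closed under inversion and under all defined products. By (P2) it is enough to check products of two elements. A partial subgroup $\mathcal H$ is a *subgroup* if $\mathbf W(\mathcal H)\subseteq\mathbf D$, and it is then a group. It is *normal*, written $\mathcal H\trianglelefteq\mathcal L$, if it contains every defined conjugate of each of its elements.

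**Definition 1.2.** Let $S$ be a subgroup of $\mathcal L$, and let $\Delta$ be a set of subgroups of $S$ with $S\in\Delta$. Then $(\mathcal L,\Delta,S)$ is a *pre-locality* if:

- (O1) A word $(g_1,\dots,g_n)$ is in $\mathbf D$ exactly when there are $P_0,\dots,P_n\in\Delta$ with $P_{i-1}^{g_i}=P_i$ for all $i$. The word is then said to be in $\mathbf D$ *via* $P_0$.
- (O2) If $P\in\Delta$ and $P^g$ is a subgroup of $S$, then $\Delta$ contains all subgroups between $P^g$ and $S$.

For a word $w$, let $S_w$ be the set of $a\in S$ whose successive conjugates by the entries of $w$ are all defined and in $S$. Write $a^w$ for the last of these conjugates, and set $\Omega=\{S_w\mid w\in\mathbf W(\mathcal L)\}$. The pre-locality is a *(discrete) locality* if also:

- (L1) $S$ is a maximal $p$-subgroup of $\mathcal L$.
- (L2) Subgroups of $\mathcal L$ are locally finite and countable.
- (L3) Chains in $\Omega$ have bounded length.

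By (O1) and (O2), a word in $\mathbf D$ remains in $\mathbf D$ when an element of $S$ is attached at either end. For a partial subgroup $\mathcal H$, put $N_{\mathcal H}(P)=\{g\in\mathcal H\mid P^g=P\}$.

**Lemma 1.3.** *Let $(\mathcal L,\Delta,S)$ be a pre-locality, let $P\in\Delta$, and let $w$ be a word.*

(a) *$N_{\mathcal L}(P)$ is a subgroup. If $w\in\mathbf D$ via $P$, then conjugation by $\Pi(w)$ is an isomorphism $N_{\mathcal L}(P)\to N_{\mathcal L}(P^w)$, equal to the composite of the conjugations by the entries of $w$.*

(b) *$S_w$ is a subgroup, and $a\mapsto a^w$ is an isomorphism $S_w\to S_{w^{-1}}$. If $P\le S_w$ then $w\in\mathbf D$ via $P$. Thus $w\in\mathbf D$ if and only if $S_w\in\Delta$.*

(c) *If $w\in\mathbf D$ and $a\in S_w$, then $a\in S_{\Pi(w)}$ and $a^w=a^{\Pi(w)}$.*

(d) *If $(x,y)\in\mathbf D$ then $S_{(x,y)}=S_x\cap S_{xy}$.*

*Proof.* (a) Let $w\in\mathbf D$ via $P$, and let $x,y\in N_{\mathcal L}(P)$. Then $w^{-1}\circ(x)\circ w\circ w^{-1}\circ(y)\circ w\in\mathbf D$ via $P^w$. Contraction shows that $x^{\Pi(w)}$ is defined, equals the iterated conjugate, and is multiplicative in $x$. In particular $P^{\Pi(w)}=P^w$. Applied to words in $N_{\mathcal L}(P)$, which are all in $\mathbf D$ via $P$, this equality shows that $N_{\mathcal L}(P)$ is a subgroup. Applied to $w^{-1}\circ(x)\circ w$, it shows that $x^{\Pi(w)}$ normalizes $P^w$. The word $w^{-1}$ provides the inverse map.

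(b) Let $g\in\mathcal L$, and take any $Q\in\Delta$ with $Q^g\in\Delta$. For $a\in S_g$, the word $(a^{-1},g,a^g)$ is in $\mathbf D$ via $Q^a$ and has product $g$. So (a) gives
$$(Q^a)^g=(Q^g)^{a^g}\in\Delta.\tag{1}$$
For $a,b\in S_g$, two applications of (1) show that $(g^{-1},a,g,g^{-1},b,g)\in\mathbf D$ via $Q^g$. Hence $(ab)^g=a^gb^g$. This proves the first assertion for one-letter words, and induction on length gives it in general. The other assertions follow from (O1) and (O2).

(c) Let $w\in\mathbf D$ via $Q$. Applying (1) to each entry in turn shows that $w\in\mathbf D$ via $Q^a$. So $w^{-1}\circ(a)\circ w\in\mathbf D$ via $Q^w$, and this word contracts both to $a^w$ and to $a^{\Pi(w)}$.

(d) One inclusion is given by (c). If $a\in S_x\cap S_{xy}$, then $a^x\in S_{(x^{-1},xy)}\le S_y$, again by (c). ∎

**Definition 1.4.** A pair $(x,y)\in\mathbf D$ is a *decomposition* of $g=xy$ if $S_{(x,y)}=S_g$. By 1.3(d), this is equivalent to $S_g\le S_x$. It is an *$(\mathcal M,\mathcal N)$-decomposition* if moreover $x\in\mathcal M$ and $y\in\mathcal N$.

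If $(x,y)$ is a decomposition of $g$, then $(y^{-1},x^{-1})$ is a decomposition of $g^{-1}$, by 1.3(b) and (c). Replacing an entry $g$ of a word $w\in\mathbf D$ by $x,y$ does not change $S_w$. The new word is therefore in $\mathbf D$, and it has the same product. We call this operation *substitution*.

Assume (L3) from now on. Since $S_u\cap S_v=S_{u\circ u^{-1}\circ v}$, each subgroup $X\le S$ lies in a smallest member $X^\star$ of $\Omega$. Let $\dim X$ be the greatest length of a chain in $\Omega$ with largest term $X^\star$. This function is monotone in $X$, and bounded.

**Lemma 1.5.** *Let $(\mathcal L,\Delta,S)$ be a pre-locality satisfying (L3).*

(a) *If $X\le S_g$, then $(X^\star)^g=(X^g)^\star$ and $\dim X^g=\dim X$.*

(b) *Let $R$ be a locally finite $p$-subgroup of $\mathcal L$, let $P\in\Omega$, and suppose that $Q:=R\cap P<R$. Then $Q<N_R(Q)$. If $R\le S$, then also $\dim Q<\dim R$.*

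*Proof.* (a) If $S_w\le S_g$ then $(S_w)^g=S_{(g^{-1})\circ w}$. So conjugation by $g$ is an order isomorphism from the members of $\Omega$ in $S_g$ to those in $S_{g^{-1}}$.

(b) A finite subgroup $F\le Q$ of largest dimension satisfies $F^\star=Q^\star$. Let $Y$ be the finite $p$-group generated by $F$ and one element of $R\setminus Q$. Some $y\in Y\setminus Q$ normalizes $Y\cap Q$. By (a), $y$ normalizes $(Y\cap Q)^\star=Q^\star$, and hence also $R\cap Q^\star=Q$. The last assertion holds because $P$ contains $Q^\star$ but not $R^\star$. ∎

## Section 2: Conjugating into $S$

From here on $(\mathcal L,\Delta,S)$ is a locality, and $\mathcal M$ and $\mathcal N$ are arbitrary partial normal subgroups of $\mathcal L$. Set
$$\mathcal H=S\mathcal M\cap S\mathcal N,\qquad \mathcal K=\mathcal M\cap\mathcal N.$$

**Lemma 2.1.** *$S\mathcal M$ is a partial subgroup, and every $p'$-element of a subgroup of $S\mathcal M$ lies in $\mathcal M$. Consequently $\mathcal H$ is a partial subgroup containing $S$ and $\mathcal K$, and every $p'$-element of a subgroup of $\mathcal H$ lies in $\mathcal K$.*

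*Proof.* Let $s,t\in S$ and $m,n\in\mathcal M$, with $(sm,tn)\in\mathbf D$. Since $S_s=S_t=S$, the pairs $(s,m)$ and $(t,n)$ are decompositions. So $w=(s,m,t,n)\in\mathbf D$. Inserting $t,t^{-1}$ after $s$ does not change $S_w$, and contraction then gives
$$(sm)(tn)=(st)(m^tn)\in st\mathcal M.$$
As a special case, $(sm)^{-1}=m^{-1}s^{-1}\in s^{-1}\mathcal M$. Thus $S\mathcal M$ is a partial subgroup.

If $sm$ lies in a subgroup and has order $k$ prime to $p$, the same formula gives $\mathbf 1\in s^k\mathcal M$. So $s^k\in\mathcal M$. As $s$ is a power of $s^k$, we get $sm\in\mathcal M$. ∎

**Proposition 2.2.** *Let $P\in\Delta$, and let $X$ be a finite $p$-subgroup of $N_{\mathcal H}(P)$. Then there exists $z\in\mathcal K$ with $P\le S_z$ and $X^z\le S$.*

*Proof.* Use downward induction on $\dim P$. By 1.5(a), $X$ normalizes $P^\star$, so we may assume $P\in\Omega$. If $P=S$, then $XS$ is a $p$-group, and $z=\mathbf 1$ will do by (L1). Otherwise 1.5(b) provides $b\in N_S(P)\setminus P$, and $\dim P\langle b\rangle>\dim P$.

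The subgroup $E=\langle X,b\rangle$ of $N_{\mathcal H}(P)$ is finite. Let $B$ be a Sylow $p$-subgroup of $E$ containing $b$. Then $E=O^p(E)B$, where $O^p(E)$ is generated by the $p'$-elements of $E$ and so lies in $\mathcal K$. By Sylow's theorem, $X^e\le B$ for some $e\in E\cap\mathcal K$.

Among all $z\in\mathcal K$ with $P\langle b\rangle\le S_z$, choose one for which $C=B^z\cap S$ has largest order. Set $Y=N_{B^z}(C)$ and $Q=P^zC$. Then $Q$ contains $(P\langle b\rangle)^z$, so $Q\in\Delta$ and $\dim Q>\dim P$. Also $Y\le N_{\mathcal H}(Q)$. By induction there is $z'\in\mathcal K$ with $Q\le S_{z'}$ and $Y^{z'}\le S$.

Now $zz'$ is defined, $P\langle b\rangle\le S_{zz'}$, and $Y^{z'}\le B^{zz'}\cap S$ by 1.3(a). The choice of $z$ forces $Y=C$. Since $B^z$ is a finite $p$-group, it follows that $B^z=C\le S$. Thus $ez$ has the required properties. ∎

**Lemma 2.3 (Extension Lemma).** *Let $x\in\mathcal L$, and let $P\le R\le S$ with $P\in\Delta$ and $P\le S_x$. Set*
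$$\mathcal C=\{xz\mid z\in\mathcal K,\ P^x\le S_z\}.$$
*Suppose that $a^f\in\mathcal H$ for all $f\in\mathcal C$ and all $a\in N_R(R\cap S_f)$. Then $R\le S_f$ for some $f\in\mathcal C$.*

The conjugates $a^f$ are defined by 1.3(a), since $R\cap S_f$ contains $P$ and so is in $\Delta$.

*Proof.* Choose $f=xz\in\mathcal C$ so that $Q=R\cap S_f$ has largest dimension, and suppose $Q<R$. By 1.5(b) there is $a\in N_R(Q)\setminus Q$. Then $\langle a^f\rangle$ is a finite $p$-subgroup of $N_{\mathcal H}(Q^f)$. So 2.2 gives $z'\in\mathcal K$ with $Q^f\le S_{z'}$ and $(a^f)^{z'}\in S$.

As $(x,z,z')\in\mathbf D$ via $P$, we have $fz'=x(zz')\in\mathcal C$. By 1.3(a), $Q\langle a\rangle\le R\cap S_{fz'}$. But $\dim Q\langle a\rangle>\dim Q$ by 1.5(b), contrary to the choice of $f$. ∎

## Section 3: Products of partial normal subgroups

Keep the notation of section 2, and set $V=S\cap\mathcal N$, a normal subgroup of $S$. The Extension Lemma will be applied twice.

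**Lemma 3.1.** *Every $g\in\mathcal{MN}$ has an $(\mathcal M,\mathcal N)$-decomposition.*

*Proof.* Write $g=xy$ with $x\in\mathcal M$ and $y\in\mathcal N$. We apply 2.3 with $P=S_{(x,y)}$ and $R=S_g$.

Let $f=xz\in\mathcal C$. Then $(x,z,z^{-1},y)\in\mathbf D$ via $P$. So $g=fn$, where $f\in\mathcal M$ and $n=z^{-1}y\in\mathcal N$. By 1.3(d), $R\cap S_f=S_{(f,n)}$. If $a\in R$ normalizes this subgroup, then 1.3(a) gives
$$a^f=(a^g)^{n^{-1}}.$$
Both $a$ and $a^g$ are in $S$. By 2.1, the left side is in $S\mathcal M$ and the right side is in $S\mathcal N$. So 2.3 yields $f\in\mathcal C$ with $S_g\le S_f$, and the corresponding pair $(f,n)$ is a decomposition of $g$. ∎

For $\mathcal M=\mathcal L$, the next result is a form of the Frattini Lemma [CG, 4.10].

**Lemma 3.2.** *Every $x\in\mathcal M$ has an $(\mathcal M,\mathcal K)$-decomposition $(f,k)$ with $V\le S_f$.*

*Proof.* We apply 2.3 with $P=S_x$ and $R=PV$. Let $f\in\mathcal C$, set $Q=R\cap S_f$, and let $a\in N_R(Q)$. As $f\in\mathcal M$, we have $a^f\in S\mathcal M$. Write $a=cv$ with $c\in P$ and $v\in V$. Since $P\le Q$, both $c$ and $v$ normalize $Q$, and so $a^f=c^fv^f\in S\mathcal N$.

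Thus $S_xV\le S_f$ for some $f=xz\in\mathcal C$, and $(f,z^{-1})$ is the required decomposition. ∎

**Lemma 3.3.** *Let $y\in\mathcal N$, and let $f\in\mathcal L$ with $V\le S_f$. If consecutive entries $y,f$ of a word $w\in\mathbf D$ are replaced by $f,y^f$, then the new word is defined, lies in $\mathbf D$, and has the same product.*

*Proof.* Let $a\in S_{(y,f)}$. The word $(a^{-1},y^{-1},a,y)$ is in $\mathbf D$, and its product is
$$a^{-1}a^y=(y^{-1})^ay\in S\cap\mathcal N=V.$$
As $a^y\in S_f$ and $V\le S_f$, we get $a\in S_f$. Hence inserting $f,f^{-1}$ before $y$ does not change $S_w$. Now contract $(f^{-1},y,f)$. ∎

**Theorem 3.4.** *Let $\mathcal M$ and $\mathcal N$ be partial normal subgroups of a discrete locality $(\mathcal L,\Delta,S)$. Then:*

(a) *$\mathcal{MN}=\mathcal{NM}\trianglelefteq\mathcal L$.*

(b) *$S\cap\mathcal{MN}=(S\cap\mathcal M)(S\cap\mathcal N)$.*

(c) *Every element of $\mathcal{MN}$ has an $(\mathcal M,\mathcal N)$-decomposition.*

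*Proof.* Point (c) is 3.1.

(a) Let $(y,x)\in\mathbf D$ with $y\in\mathcal N$ and $x\in\mathcal M$. Substitute for $x$ the pair $(f,k)$ of 3.2. By 3.3,
$$yx=\Pi(y,f,k)=f(y^fk)\in\mathcal{MN}.$$
By symmetry $\mathcal{MN}=\mathcal{NM}$. In particular, this set is closed under inversion.

Let $g,g'\in\mathcal{MN}$ with $(g,g')\in\mathbf D$. Substituting $(\mathcal M,\mathcal N)$-decompositions gives $(x,y,x',y')\in\mathbf D$. Contract the two middle entries to $yx'\in\mathcal{MN}$, and substitute an $(\mathcal M,\mathcal N)$-decomposition $(x'',y'')$ of that element. Then $gg'=(xx'')(y''y')\in\mathcal{MN}$. So $\mathcal{MN}$ is a partial subgroup.

Now let $g\in\mathcal{MN}$ and $h\in\mathcal L$, with $g^h$ defined. Take an $(\mathcal M,\mathcal N)$-decomposition $(x,y)$ of $g$. By 3.2, with $\mathcal L$ in the role of $\mathcal M$, there is a decomposition $(f,k)$ of $h$ with $k\in\mathcal N$ and $V\le S_f$. Substitution and 3.3 give
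$$g^h=\Pi(k^{-1},f^{-1},x,y,f,k)=\Pi(k^{-1},f^{-1},x,f,y^f,k)=\Pi(k^{-1},x^f,y^f,k).$$
Each entry of the last word is in $\mathcal M$ or in $\mathcal N$, so $g^h\in\mathcal{MN}$.

(b) Let $(x,y)$ be an $(\mathcal M,\mathcal N)$-decomposition of $s\in S\cap\mathcal{MN}$. Then $S_x=S$. By 1.5(a), $S^x$ is a member of $\Omega$ of the same dimension as $S$, so $S^x=S$. Thus $x$ and $y=x^{-1}s$ lie in the torsion group $N_{\mathcal L}(S)$.

Write $x=x_1x_2$, where the $p$-element $x_1$ and the $p'$-element $x_2$ are powers of $x$. Then $x_1\in S\cap\mathcal M$ by (L1). As $x=sy^{-1}\in S\mathcal N$, Lemma 2.1 gives $x_2\in\mathcal N$. So $s=x_1(x_2y)$, with $x_2y=x_1^{-1}s\in S\cap\mathcal N$. The reverse inclusion is clear. ∎

**Theorem 3.5.** *Let $\mathfrak N$ be a non-empty set of partial normal subgroups of $\mathcal L$, with any total order $\preccurlyeq$. Then the partial subgroup $\mathcal J$ generated by $\bigcup\mathfrak N$ is normal in $\mathcal L$. It consists of the products of the words $(g_1,\dots,g_n)\in\mathbf D$ with $g_i\in\mathcal N_i\in\mathfrak N$ and $\mathcal N_1\preccurlyeq\dots\preccurlyeq\mathcal N_n$.*

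*Proof.* Given $\mathcal N_1\preccurlyeq\dots\preccurlyeq\mathcal N_n$, set $\mathcal J_1=\mathcal N_1$ and $\mathcal J_i=\mathcal J_{i-1}\mathcal N_i$. By 3.4(a), $\mathcal J_n\trianglelefteq\mathcal L$, so $\mathcal J_n$ is the partial subgroup generated by $\mathcal N_1,\dots,\mathcal N_n$. Repeated substitution of $(\mathcal J_{i-1},\mathcal N_i)$-decompositions turns any element of $\mathcal J_n$ into a word of the stated form. The partial normal subgroups obtained in this way from finite subsets of $\mathfrak N$ form a directed family. Their union is therefore a partial normal subgroup, and it equals $\mathcal J$. ∎

## Section 4: An application to quotient localities

Fix $\mathcal N\trianglelefteq\mathcal L$, and keep $V=S\cap\mathcal N$. In this section 2.2 is used with $\mathcal M=\mathcal N$.

Write $g\sim h$ if $h\in g\mathcal N$. Equivalently, $S_g\cap S_h\in\Delta$ and $g^{-1}h\in\mathcal N$. This relation is reflexive and symmetric. The word $(g^{-1},k,k^{-1},h)$ shows that
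$$g\sim k\sim h\ \text{ and }\ S_g\cap S_k\cap S_h\in\Delta\quad\Longrightarrow\quad g\sim h.\tag{2}$$
Write $g\to f$ if $g\sim f$ and $S_g\le S_f$, that is, if $g$ has a decomposition $(f,y)$ with $y\in\mathcal N$. By (2), the relation $\to$ is transitive.

The next proof has the shape of Newman's diamond lemma [Ne]. The idea of enlarging an intersection in two directions at once is taken from Stellmacher's proof of [CG, 4.11].

**Proposition 4.1.** *If $g\sim h$, then there exists $f$ with $g\to f$ and $h\to f$.*

*Proof.* Use downward induction on the dimension of $P=S_g\cap S_h$. If $P=S_g$ or $P=S_h$, take $f=h$ or $f=g$ respectively. Otherwise 1.5(b) gives $a\in N_{S_g}(P)\setminus P$ and $b\in N_{S_h}(P)\setminus P$. Then $a^g\in S$ and $b^g=(b^h)^{h^{-1}g}\in S\mathcal N$. Applying 2.2 to $P^g$ and $\langle a,b\rangle^g$, we obtain $k\in g\mathcal N$ with $P\langle a,b\rangle\le S_k$. By (2), $h\sim k$.

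Both $S_g\cap S_k$ and $S_h\cap S_k$ properly contain $P$. By induction there are $f_1$ and $f_2$ with $g,k\to f_1$ and $h,k\to f_2$. Then $f_1\sim f_2$ by (2), and $P<S_k\le S_{f_1}\cap S_{f_2}$. Induction applied to $f_1$ and $f_2$ gives $f$. ∎

By a *class* we mean a class of the equivalence relation generated by $\sim$. Call $f$ *dominant* if $\dim S_f$ is as large as possible in its class. These elements take the place of the $\uparrow$-maximal elements of [CG].

**Corollary 4.2 (Splitting Lemma).** *Let $f$ be dominant.*

(a) *We have $g\to f$ for every $g$ in the class of $f$, and $V\le S_f$.*

(b) *The element $f^{-1}$ is dominant, and the class of $f$ is $f\mathcal N=\mathcal Nf$. The classes are the maximal members of the set of cosets $\mathcal Ng$.*

(c) *Every pair $(f,y)$ or $(y,f)$ in $\mathbf D$ with $y\in\mathcal N$ is a decomposition of its product.*

*Proof.* (a) Suppose that $g\to f$ and $g\sim h$. By 4.1 there is $k$ with $g,h\to k$. Then $f\sim k$ by (2), so there is $k'$ with $f,k\to k'$. Dominance gives $S_{k'}=S_f$, so $k'\to f$, and hence $h\to f$. The first assertion follows by iteration from $f\to f$. By 3.2, with $\mathcal M=\mathcal L$, the class contains some $g$ with $V\le S_g$. Hence $V\le S_f$.

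(b) By (a) the class is $f\mathcal N$. Let $g$ be in it, with decomposition $(f,y)$, and let $(x,g)\in\mathbf D$ with $x\in\mathcal N$. Then $xg=f(x^fy)$ by 3.3. So every coset $\mathcal Ng$ lies in the class of $g$. Since $(g\mathcal N)^{-1}=\mathcal Ng^{-1}$, inversion permutes the classes. It also preserves $\dim S_g$. Thus $f^{-1}$ is dominant, and the class of $f$ is $(f^{-1}\mathcal N)^{-1}=\mathcal Nf$. The last assertion follows.

(c) Apply (a) to $f$ and to $f^{-1}$. ∎

**Lemma 4.3.** *Let $u=(g_1,\dots,g_n)\in\mathbf D$, and let $v=(f_1,\dots,f_n)$, with $f_i$ dominant in the class of $g_i$. Then $v\in\mathbf D$ and $\Pi(v)\sim\Pi(u)$.*

*Proof.* Substitute for each $g_i$ a decomposition $(f_i,y_i)$ with $y_i\in\mathcal N$. Use 3.3 to move the entries $f_i$ to the left. The result is a word $v\circ v'\in\mathbf D$ with product $\Pi(u)$ and with $v'\in\mathbf W(\mathcal N)$. ∎

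Let $\mathcal L/\mathcal N$ be the set of classes. By 4.2 and 4.3, it inherits an inversion, and a product whose domain is the image of $\mathbf D$. The axioms (P1)–(P3) follow by lifting words to $\mathbf D$. The natural map $\mathcal L\to\mathcal L/\mathcal N$ is a *homomorphism*: it carries $\mathbf D$ into the domain and respects products. Its kernel is the class of the dominant element $\mathbf 1$, which is $\mathcal N$. The final result, whose proof follows [CG, 5.2 and 5.3], applies in particular to this map.

**Theorem 4.4.** *Let $g\mapsto\bar g$ be a homomorphism from $\mathcal L$ to a partial group $\overline{\mathcal L}$, with kernel $\mathcal N$, which maps $\mathbf D$ onto the domain $\overline{\mathbf D}$ of $\overline{\mathcal L}$. Then its fibers are the maximal cosets of $\mathcal N$, and $(\overline{\mathcal L},\overline\Delta,\overline S)$ is a locality, where $\overline\Delta=\{\overline P\mid P\in\Delta\}$.*

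*Proof.* The map is surjective and constant on classes, so every element has a dominant preimage. Let $f$ be dominant, set $P=S_f$, and let $A$ be the preimage in $S$ of the set $\overline S_{\bar f}$. We claim that $A=P$.

Certainly $S_g\subseteq A$ whenever $\bar g=\bar f$. Given $a\in A$, choose $b\in S$ with $\bar a^{\bar f}=\bar b$. Then $g=a^{-1}fb$ has image $\bar f$, so $P^a\le S_g\subseteq A$.

Suppose $A\ne P$. Choose a finite subgroup $Y\le S$ which meets $A\setminus P$ and satisfies $(Y\cap P)^\star=P$. Take a series $Y\cap P=Y_0\trianglelefteq\dots\trianglelefteq Y_r=Y$, and an element $a\in Y_i\cap(A\setminus P)$ with $i$ least. Then $Y_0^a\subseteq Y_{i-1}\cap A=Y_0$, so $a$ normalizes $P$ by 1.5(a). Thus $a^f$ is defined. Its image is in $\overline S$, so $a^f\in S\mathcal N$. Now 2.2 gives $z\in\mathcal N$ with $P\langle a\rangle\le S_{fz}$, contrary to 4.2(a). This proves the claim.

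If dominant elements $f$ and $f'$ have the same image, the claim gives $S_f=S_{f'}$. Then $f^{-1}f'$ is defined and lies in $\mathcal N$. So the fibers are the classes. For a word $v$ with dominant entries, the claim and 4.3 now give:
$$S_v\text{ is the preimage in }S\text{ of }\overline S_{\bar v},\qquad\text{and}\qquad v\in\mathbf D\iff\bar v\in\overline{\mathbf D}.\tag{3}$$

If $v\in\mathbf D$ via $P$, the images of the successive conjugates of $P$ form a sequence for $\bar v$ as in (O1). Conversely, such a sequence starting at $\overline P$, with $P\in\Delta$, forces $P\le S_v$. So $\overline{\mathcal L}$ satisfies (O1). If $P\in\Delta$ and $\overline P^{\bar f}\le\overline S$ with $f$ dominant, then $P\le S_f$. The preimage in $S$ of any overgroup of $\overline P^{\bar f}$ in $\overline S$ then contains $P^f$, and (O2) follows. Condition (L3) is immediate from (3).

Let $P\in\Delta$ with $V\le P$, and let $f$ be a dominant element whose image normalizes $\overline P$. By (3), applied to $f$ and $f^{-1}$, we have $P^f=P$. So $N_{\overline{\mathcal L}}(\overline P)$ is the image of $N_{\mathcal L}(P)$.

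Let $G$ be a subgroup of $\overline{\mathcal L}$. The groups $\overline S_w$ with $w\in\mathbf W(G)$ lie in $\overline\Delta$ and form a family closed under intersection, so there is a smallest one, $Q$. For $g\in G$, the group $Q^g$ belongs to the same family. Thus $Q\le Q^g$ for all $g\in G$, and $G$ normalizes $Q$. With the preceding paragraph, this gives (L2).

Finally, $N_{\overline{\mathcal L}}(\overline S)/\overline S$ is an image of the torsion group $N_{\mathcal L}(S)/S$, and so has no element of order $p$. By 1.5(b), no $p$-subgroup of $\overline{\mathcal L}$ properly contains $\overline S$. This is (L1). ∎

## References

Statement numbers refer to the arXiv versions.

[Ch1] A. Chermak, *Fusion systems and localities*, Acta Math. 211 (2013), 47–139.

[Ch2] A. Chermak, *Finite localities I*, Forum Math. Sigma 10 (2022); arXiv:1505.07786.

[CG] A. Chermak and A. Gonzalez, *Discrete localities I*, arXiv:1702.02595, version of March 2022.

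[He1] E. Henke, *Products of partial normal subgroups*, Pacific J. Math. 279 (2015); arXiv:1506.01459.

[He2] E. Henke, *Extensions of homomorphisms between localities*, arXiv:2006.12626.

[Ne] M. H. A. Newman, *On theories with a combinatorial definition of "equivalence"*, Ann. of Math. 43 (1942), 223–243.
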